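\documentclass{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\dFl}{\mathrm{dFl}}
\newcommand{\Cyl}{\mathrm{Cyl}}
\newcommand{\SP}{\mathrm{SP}}
\newcommand{\tooreq}{\mathrel{\underline{\to}}}

\title{A short proof of the edge criterion for\\ homotopies of directed flag complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chaplin, Harrington and Tillmann showed that two conditions on edges decide whether a pair of digraph maps is joined by a one-step homotopy of directed flag complexes.
We prove this directly from the definitions, in two paragraphs.
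The first condition supplies all the edges of a clique, and the second forces any repeated vertex to be repeated consecutively, which a morphism of path complexes permits.
For general ordered simplicial complexes, a short induction shows that the path, simplicial complex and simplicial set notions of homotopy agree.
As an application, we recover the stability of persistent directed flag homology under subdivision of a weighted directed acyclic graph, using one homotopy in place of two.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Many networks, such as those formed by neurons and synapses, are naturally directed.
One way to summarise a digraph $G$ is to assemble its directed cliques into the directed flag complex $\dFl(G)$ and take homology~\cite{MV}.
This invariant has been applied to models of the neocortex~\cite{Reimann}, and its persistent version can be computed for large networks~\cite{Flagser}.
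To compare different digraphs, one would like a test, stated in terms of edges, which guarantees that two maps agree on homology.

Chaplin, Harrington and Tillmann~\cite{CHT} found such a test.
They regard $\dFl(G)$ as a path complex in the sense of~\cite{GLMY12}, and determine exactly when two digraph maps are one-step homotopic in the theory of~\cite{GJMY}, which extends the digraph homotopy of~\cite{GLMY14}.
In this work we give a simpler proof of their result.

Several neighbouring theories should be mentioned.
The first of the two conditions below is adjacency in an exponential digraph~\cite{DS}, once loops have been added at all vertices.
It is also the one-step form of the strong homotopy of Li, Muranov, Wu and Yau~\cite{LMWY}, which preserves Turner's ordered tuple homology~\cite{Turner}; see~\cite{BWYY} for an account.
That homology agrees with directed flag homology in the absence of reciprocal edges, but not in general~\cite{BWYY}.
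For arbitrary digraphs, the only earlier proof of the criterion that we know is the one in~\cite{CHT}.

\subsection{Summary}

Write $x\tooreq y$ if $x=y$ or there is an edge $x\to y$.
Given triangle-collapsing digraph maps $f,g\colon G\to H$ (Definition~\ref{def:digraph}), consider the following conditions, for all vertices $x,y$ of $G$:
\begin{enumerate}
\item[(E1)] if $x\tooreq y$, then $f(x)\tooreq g(y)$;
\item[(E2)] if $x\to y$ and $f(x)=g(y)$, then $f(x)=f(y)=g(x)=g(y)$.
\end{enumerate}
The main result of~\cite{CHT} is that \emph{there is a one-step homotopy from $\dFl(f)$ to $\dFl(g)$ if and only if \textup{(E1)} and \textup{(E2)} hold} (Theorem~\ref{thm:main}).
It makes no difference whether the homotopy is one of path complexes, ordered simplicial complexes or simplicial sets (Theorem~\ref{thm:osc}).
Hence the equivalence relation $\simeq_{\dFl}$ generated by these conditions is the pull-back of the homotopy relation, and equivalent maps agree on homology (Corollary~\ref{cor:main}).
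We prove all of these statements with no added hypotheses and without quoting any earlier result.

The original proof first enlarges the cylinder over a complex to its simplicial closure, and extends homotopies to the closure by an iterated case analysis.
It then establishes structural properties of the closure, and uses them in a second case analysis to detect triangle-collapsing maps~\cite[\S4.2]{CHT}.
Finally, it compares the closure with the flag complex of a product digraph~\cite[\S5.2]{CHT}.

Our proof of Theorem~\ref{thm:main} needs none of these steps.
For each clique $v_0\dots v_k$, a homotopy asks only that the sequences
\[
f(v_0)\dots f(v_i)\,g(v_i)\dots g(v_k)
\]
be cliques or have two equal consecutive terms.
By (E1), such a sequence can fail to be a clique only by repeating a vertex.
By (E2), any repetition forces a consecutive one.
The converse is read off from the cases $k=0$ and $k=1$.

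Sections~\ref{sec:complexes} and~\ref{sec:onestep} set up the definitions and recall the classical prism operator.
Section~\ref{sec:osc} compares the three notions of homotopy for arbitrary ordered simplicial complexes.
Section~\ref{sec:digraphs} proves the edge criterion; this proof does not depend on Section~\ref{sec:osc}.
Section~\ref{sec:stability} treats stability.

\subsection{Notation}

Digraphs have no loops, but may be infinite and may have reciprocal edges $x\to y\to x$.
A digraph without reciprocal edges is \emph{oriented}.
Vertex sets are denoted by $V(-)$, and coefficients lie in a fixed field.
Our terminology follows~\cite{CHT}.

\section{Combinatorial complexes and their chains}\label{sec:complexes}

\subsection{Complexes and morphisms}

A \emph{$k$-path} on a set is a sequence $p=v_0\dots v_k$ of its elements.
It is \emph{irregular} if two consecutive terms are equal, and \emph{regular} otherwise.
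Its \emph{faces} are its non-empty subsequences, and $d_jp$ is the face omitting $v_j$.
A vertex map acts on paths term by term.

\begin{defin}
A \emph{path complex} is a set of paths that contains all $0$-paths and is closed under removing a first or last term.
A vertex map $h\colon V(P)\to V(Q)$ is a \emph{weak path morphism} if, for each $p\in P$, the path $h(p)$ is irregular or lies in $Q$.
\end{defin}

\begin{defin}
An \emph{ordered simplicial complex} is a path complex that is closed under faces and in which no path repeats a vertex.
Its paths are called \emph{simplices}.
A vertex map $h\colon K\to L$ between such complexes is a \emph{triangle-collapsing simplicial morphism} if
\begin{enumerate}
\item for each $p\in K$, the path $h(p)$ repeats a vertex or lies in $L$; and
\item $h$ is constant on every simplex $xyz\in K$ with $h(x)=h(z)$.
\end{enumerate}
\end{defin}

\begin{defin}\label{def:digraph}
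The simplices of $\dFl(G)$ are the \emph{cliques} of $G$, that is, the paths $v_0\dots v_k$ with $v_a\to v_b$ for all $a<b$.
A vertex map $h\colon G\to H$ is a \emph{weak digraph map} if it preserves $\tooreq$.
It is \emph{triangle-collapsing} if, in addition, it is constant on every clique $xyz$ with $h(x)=h(z)$.
\end{defin}

Let $h$ be triangle-collapsing in either sense, and let $v_0\dots v_k$ be a simplex. Then
\begin{equation}\label{eq:T}
h(v_a)=h(v_b)\ \text{ with }a<b\quad\Longrightarrow\quad h(v_a)=h(v_{a+1}),
\end{equation}
because either $b=a+1$ or $v_av_{a+1}v_b$ is a simplex.
This observation and the next lemma appear in~\cite[\S2]{CHT}.

\begin{lemma}\label{lem:morphisms}
Between ordered simplicial complexes, weak path morphisms are the same as triangle-collapsing simplicial morphisms.
Between directed flag complexes, they are the same as triangle-collapsing digraph maps.
\end{lemma}
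\begin{proof}
A triangle-collapsing simplicial morphism is a weak path morphism by~\eqref{eq:T}.
Conversely, a weak path morphism $h$ satisfies condition~1.
If $xyz$ is a simplex with $h(x)=h(z)$, then $h(xyz)$ is not a simplex, so it is irregular and hence constant.

For flag complexes, condition~1 on edges says that $h$ preserves $\tooreq$.
This implies condition~1 on every clique $p$, since $h(p)$ is then a clique whenever its terms are distinct.
\end{proof}

We call these maps simply \emph{morphisms}, and write $\dFl(h)$ for a digraph map $h$ viewed in this way.

\subsection{Chain complexes}

Give the vector space spanned by all paths on a set the boundary $\partial p=\sum_j(-1)^jd_jp$, with $\partial=0$ in degree $0$.
The irregular paths span a subcomplex: if $v_j=v_{j+1}$, then the terms $d_jp$ and $d_{j+1}p$ cancel and the others are irregular.
We work in the quotient, so that irregular paths are zero.

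The simplices of an ordered simplicial complex $K$ span a subcomplex $C(K)$ of this quotient.
It is both the simplicial chain complex of $K$ and the regular chain complex $\Omega(K)$ of path homology, and we denote its homology by $H_*(K)$.
A morphism $h\colon K\to L$ induces the chain map $C(K)\to C(L)$ given by $p\mapsto h(p)$.

\section{One-step homotopies}\label{sec:onestep}

\begin{defin}[\cite{GJMY}]
The \emph{cylinder} $\Cyl(K)$ is the path complex on $V(K)\times\{0,1\}$ that contains, for each $v_0\dots v_k\in K$, the two \emph{end paths} $(v_0,\epsilon)\dots(v_k,\epsilon)$, for $\epsilon=0,1$, and the \emph{prism paths}
\[
(v_0,0)\dots(v_i,0)(v_i,1)\dots(v_k,1),\qquad 0\le i\le k.
\]
Given morphisms $f,g\colon K\to L$, put $F(x,0)=f(x)$ and $F(x,1)=g(x)$.
There is a \emph{one-step homotopy from $f$ to $g$} if $F$ is a weak path morphism $\Cyl(K)\to L$.
We write $\simeq$ for the equivalence relation that this generates on the morphisms $K\to L$.
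\end{defin}

For $p=v_0\dots v_k$, denote the image of the $i$th prism path by
\[
W_i(p)=f(v_0)\dots f(v_i)\,g(v_i)\dots g(v_k).
\]
The end paths impose no condition, since $f$ and $g$ are morphisms.
So there is a one-step homotopy from $f$ to $g$ exactly when
\begin{equation}\tag{$*$}\label{eq:star}
\text{for all $p\in K$ and all $i$, the path $W_i(p)$ is irregular or lies in $L$.}
\end{equation}

The following is the classical prism argument~\cite[Theorem~2.10]{Hatcher}, which was adapted to path complexes in~\cite{GJMY}.

\begin{prop}\label{prop:prism}
If $f\simeq g$, then $f$ and $g$ induce chain homotopic maps $C(K)\to C(L)$.
\end{prop}
\begin{proof}
It suffices to treat one step.
By~\eqref{eq:star}, the formula $D(p)=\sum_i(-1)^iW_i(p)$ defines a linear map $C_k(K)\to C_{k+1}(L)$.
Put $c_i=f(v_0)\dots f(v_{i-1})g(v_i)\dots g(v_k)$, so that $c_0=g(p)$ and $c_{k+1}=f(p)$. Then
\[
(-1)^i\partial W_i(p)=c_i-c_{i+1}+\sum_{j<i}(-1)^{i+j}W_{i-1}(d_jp)-\sum_{j>i}(-1)^{i+j}W_i(d_jp).
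\]
On summing over $i$, the first two terms telescope to $g(p)-f(p)$ and the rest give $-D(\partial p)$.
\end{proof}

\section{Homotopies of ordered simplicial complexes}\label{sec:osc}

There are two other ways to define a one-step homotopy between morphisms $K\to L$.
We compare both with~\eqref{eq:star} by adding degenerate simplices to $L$, a standard construction~\cite{RS}.

\subsection{Degenerate simplices}

Let $K^+$ be the set of paths $v_{\theta(0)}\dots v_{\theta(n)}$, where $v_0\dots v_k\in K$ and $\theta$ is non-decreasing.
This set is closed under taking faces and under doubling a term.
Its regular members are exactly the simplices of $K$.

\begin{lemma}\label{lem:plus}
A vertex map $h$ is a morphism $K\to L$ if and only if $h(K)\subseteq L^+$, or equivalently $h(K^+)\subseteq L^+$.
\end{lemma}
\begin{proof}
The two inclusions are equivalent by the closure properties of $L^+$.
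They imply that $h$ is a morphism, because regular members of $L^+$ are simplices.
Conversely, let $h$ be a morphism and induct on the length of $p\in K$.
If $h(p)\notin L$, then $h(p)$ is irregular, so it is obtained by doubling a term of some $h(d_jp)$, which lies in $L^+$.
\end{proof}

Let $\sigma(K)$ be the simplicial set whose $n$-simplices are the $n$-paths in $K^+$, with faces and degeneracies given by deleting and doubling terms.
By Lemma~\ref{lem:plus}, these $n$-paths are the morphisms into $K$ from the complex of faces of $01\dots n$, so this is the functor $\sigma$ of~\cite[\S4.3]{CHT}.

A simplex of $\sigma(L)$ is determined by its sequence of vertices.
Therefore, for any simplicial set $X$,
\begin{equation}\label{eq:vertexwise}
\parbox{0.8\textwidth}{a simplicial map $X\to\sigma(L)$ is the same as a map $X_0\to V(L)$ that sends the vertex sequence of each simplex of $X$ into $L^+$.}
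\end{equation}
With Lemma~\ref{lem:plus}, this shows that $\sigma$ is full and faithful.

\subsection{Comparing the three notions}

Let $\overline{\Cyl(K)}$ be the set of faces of prism paths.
It includes the end paths, so it is the smallest ordered simplicial complex containing $\Cyl(K)$.

\begin{theorem}[{\cite[\S\S4.2--4.3]{CHT}}]\label{thm:osc}
For morphisms $f,g\colon K\to L$, the following are equivalent:
\begin{enumerate}
\item[(a)] $F$ is a weak path morphism $\Cyl(K)\to L$;
\item[(b)] $W_i(p)\in L^+$ for all $p\in K$ and all $i$;
\item[(c)] $F$ is a triangle-collapsing simplicial morphism $\overline{\Cyl(K)}\to L$;
\item[(d)] there is a simplicial homotopy $\sigma(K)\times\Delta^1\to\sigma(L)$ from $\sigma(f)$ to $\sigma(g)$.
\end{enumerate}
\end{theorem}
\begin{proof}
Lemma~\ref{lem:plus} gives (b)$\Leftrightarrow$(c), and (b) implies~\eqref{eq:star}, which is (a).

The simplices of $\sigma(K)\times\Delta^1$ are the paths $(v_{\theta(0)},\epsilon_0)\dots(v_{\theta(n)},\epsilon_n)$, where $v_0\dots v_k\in K$ and both $\theta$ and $\epsilon$ are non-decreasing.
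They include the prism paths.
Each arises from the $i$th prism path by deleting and doubling terms, where $i$ is the largest $\theta(j)$ with $\epsilon_j=0$, or $i=0$ if there is none.
So~\eqref{eq:vertexwise} gives (b)$\Leftrightarrow$(d).

For (a)$\Rightarrow$(b), let $p=v_0\dots v_k$. We induct on $k$ and, for fixed $k$, downwards on $i$.
By~\eqref{eq:star}, we may assume that $W_i(p)$ has two equal consecutive terms.
It is enough to show that deleting one of them leaves a path in $L^+$.
If they lie among the $f$-terms or among the $g$-terms, delete one that comes from a vertex $v_j\ne v_i$.
This leaves $W_{i-1}(d_jp)$ or $W_i(d_jp)$, which is in $L^+$ by induction.
Otherwise they are $f(v_i)$ and $g(v_i)$.
Deleting $g(v_i)$ leaves a face of $W_{i+1}(p)$ if $i<k$, and leaves $f(p)$ if $i=k$.
These are in $L^+$ by induction and by Lemma~\ref{lem:plus}, respectively.
\end{proof}

Description (d) also shows that one-step homotopies are preserved by composition with morphisms on either side.

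\section{Homotopies of digraph maps}\label{sec:digraphs}

\subsection{The edge criterion}

\begin{theorem}[{\cite[\S5.2]{CHT}}]\label{thm:main}
Let $f,g\colon G\to H$ be triangle-collapsing digraph maps.
There is a one-step homotopy from $\dFl(f)$ to $\dFl(g)$ if and only if \textup{(E1)} and \textup{(E2)} hold.
\end{theorem}
\begin{proof}
Assume~\eqref{eq:star}.
For a vertex $x$, the path $W_0(x)=f(x)g(x)$ is irregular or an edge, so $f(x)\tooreq g(x)$.
For an edge $x\to y$, the paths $W_0(xy)$ and $W_1(xy)$ have the form $f(x)\,m\,g(y)$, with $m=g(x)$ and $m=f(y)$ respectively.
In both cases $f(x)\tooreq m\tooreq g(y)$.
By~\eqref{eq:star}, either the path is a clique or $m$ equals one of its ends.
Either way $f(x)\tooreq g(y)$, which proves (E1).
If $f(x)=g(y)$, then neither path is a clique, so both values of $m$ equal $f(x)$. This is (E2).

Conversely, assume (E1) and (E2), and let $p=v_0\dots v_k$ be a clique.
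Any two terms of $W_i(p)$, taken in order, are related by $\tooreq$, by (E1) and because $f$ and $g$ preserve $\tooreq$.
So $W_i(p)$ is a clique unless two of its terms are equal, and we must show that it is then irregular.
If the two are both $f$-terms or both $g$-terms, this follows from~\eqref{eq:T}.
Otherwise $f(v_a)=g(v_b)$ with $a\le i\le b$.
If $a=b$, the two terms are consecutive.
If $a<b$, then (E2) gives $f(v_a)=g(v_a)$ and $f(v_a)=f(v_b)$, and so $f(v_a)=f(v_{a+1})$ by~\eqref{eq:T}.
The term following $f(v_a)$ in $W_i(p)$ is either $g(v_a)$ or $f(v_{a+1})$, so $W_i(p)$ is irregular.
\end{proof}

The two paths used in the first paragraph also give (E2) in~\cite[\S4.2]{CHT}, where they are viewed in the closure of the cylinder.

\subsection{Consequences}

Let $\simeq_{\dFl}$ be the equivalence relation on triangle-collapsing maps $G\to H$ generated by the pairs satisfying (E1) and (E2).
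Write $G\simeq_{\dFl}H$ if there are triangle-collapsing maps in both directions whose composites are $\simeq_{\dFl}$-equivalent to the identities.

\begin{cor}\label{cor:main}
We have $f\simeq_{\dFl}g$ if and only if $\dFl(f)$ and $\dFl(g)$ are homotopic, in any of the senses \textup{(a)}, \textup{(c)}, \textup{(d)} of Theorem~\ref{thm:osc}.
In that case they induce the same map $H_*(\dFl(G))\to H_*(\dFl(H))$.
On digraphs, $\simeq_{\dFl}$ is an equivalence relation, and equivalent digraphs have isomorphic directed flag homology.
\end{cor}
\begin{proof}
By Lemma~\ref{lem:morphisms} and the fullness of $\sigma$, each intermediate map in a zig-zag of one-step homotopies comes from a triangle-collapsing digraph map.
Apply Theorems~\ref{thm:osc} and~\ref{thm:main} to each step, and then Proposition~\ref{prop:prism}.
The last sentence follows, since homotopy is compatible with composition.
\end{proof}

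\begin{cor}\label{cor:oriented}
If $H$ is oriented, then every weak digraph map into $H$ is triangle-collapsing, and \textup{(E1)} implies \textup{(E2)}.
\end{cor}
\begin{proof}
In $H$, the relations $u\tooreq m\tooreq u$ force $m=u$.
Apply this to $h(x)\tooreq h(y)\tooreq h(z)$ for the first claim.
For the second, apply it to $f(x)\tooreq m\tooreq g(y)$ with $m=g(x)$ and $m=f(y)$.
\end{proof}

\begin{rem}
In general (E2) cannot be dropped.
On the digraph with two vertices and edges $x\to y\to x$, the identity and a constant map satisfy (E1), but they differ on the non-zero homology class of $xy+yx$.
\end{rem}

\section{Stability of persistent homology}\label{sec:stability}

\subsection{Interleavings up to homotopy}

Let $M,N$ be functors from the poset $\mathbb R$ to a category.
A \emph{$\delta$-interleaving} consists of maps $M_t\to N_{t+\delta}$ and $N_t\to M_{t+\delta}$, natural in $t$, whose composites are the structure maps $M_t\to M_{t+2\delta}$ and $N_t\to N_{t+2\delta}$.
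The distance $d_I$ is the infimum of the $\delta\geq0$ for which one exists.
By Corollary~\ref{cor:main}, homology turns the relation $\simeq_{\dFl}$ into equality, which gives the general stability statement of~\cite[\S6.2]{CHT}.

\begin{cor}\label{cor:generic}
Let $M,N$ be functors from $\mathbb R$ to digraphs and triangle-collapsing maps.
If there are triangle-collapsing maps satisfying the equations of a $\delta$-interleaving up to $\simeq_{\dFl}$, then
$d_I\big(H_*(\dFl(M)),H_*(\dFl(N))\big)\le\delta$.
\end{cor}

\subsection{Edge subdivision}

Let $G$ have positive edge weights.
For $t\ge0$, the digraph $\SP(G)_t$ has vertex set $V(G)$, and $x\tooreq y$ in it when $G$ has a directed walk from $x$ to $y$ of total weight at most $t$.
For $t<0$, we take $\SP(G)_t$ to be empty.\footnote{In~\cite{CHT} the vertices are present for all real $t$. The two conventions give the same modules in positive degrees. In degree $0$ the change is needed: otherwise, adding a vertex to a finite digraph changes the rank of $H_0$ for all $t<0$, and the distance is infinite.}
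To \emph{subdivide} an edge is to replace it by a directed walk through new vertices, with positive weights and the same total weight.

The proof of the next result in~\cite[\S6.2]{CHT} moves each new vertex to the nearer end of its edge, and needs a zig-zag of two homotopies.
If every new vertex is moved to the start of its edge, one homotopy suffices.

\begin{prop}
Let $G$ be a weighted directed acyclic graph, and let $G'$ be obtained by subdividing some edges, each of weight at most $\delta$. Then
\[
d_I\big(H_*(\dFl(\SP(G))),\,H_*(\dFl(\SP(G')))\big)\le\delta.
\]
\end{prop}
\begin{proof}
Put $M=\SP(G)$ and $N=\SP(G')$.
Both $G$ and $G'$ are acyclic, so every $M_t$ and $N_t$ is oriented and Corollary~\ref{cor:oriented} applies.
The inclusion of vertices is a weak digraph map $j\colon M_t\to N_{t+\delta}$.
Let $r\colon V(G')\to V(G)$ fix the old vertices and send each new vertex to the start of its edge.

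Suppose that $x\tooreq y$ in $N_t$.
There is a walk from $r(x)$ to $x$ of weight at most $\delta$, and hence a walk from $r(x)$ to $y$ of weight at most $t+\delta$.
This walk begins at an old vertex, so it visits $r(y)$.
Its portion up to $r(y)$ is the subdivision of a walk in $G$. Thus
\[
r(x)\tooreq r(y)\ \text{ in }M_{t+\delta}
\qquad\text{and}\qquad
r(x)\tooreq y\ \text{ in }N_{t+\delta}\subseteq N_{t+2\delta}.
\]
The first relation makes $r$ a weak digraph map $N_t\to M_{t+\delta}$.
The second is (E1) for $j\circ r$ and the structure map $N_t\to N_{t+2\delta}$.
Finally, $r\circ j$ is the identity on vertices, and $j$ and $r$ are natural because they do not depend on $t$.
Corollary~\ref{cor:generic} completes the proof.
\end{proof}

\end{document}
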